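\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\fL}{\mathfrak L}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Meas}{\operatorname{Meas}}
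\newcommand{\conj}[1]{\xrightarrow{\ #1\ }}

\begin{document}

\title[Reducibility on $\R^d$ without decay]{Reducibility of the Quantum Harmonic Oscillator on $\R^d$ with Unbounded Oscillating and Many-Body Perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a harmonic oscillator perturbed by plane waves and many-body potentials, we show that every high eigenvalue is close, modulo the integers, to an eigenvalue of a subsystem of lower dimension. This property survives a KAM iteration. We deduce that, in every dimension, the equation
\[
\ii\partial_tu=\big(-\Delta+|x|^2+V_0(x)+\e V_1(x,\omega t)\big)u,\qquad x\in\R^d,
\]
is reducible in $\cH^1$ for small $\e$ and most $\omega$. The potentials need not decay, and $V_0$ may have any size. They may be quasi-periodic in $x$, grow with any power $\mu<\frac12$ in the directions in which they oscillate, and contain Coulomb or contact interactions.
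\end{abstract}

\maketitle

\section{Introduction of the main results}

\subsection{Statement of the Results}
The subject of this paper is the forced quantum harmonic oscillator in arbitrary dimension,
\begin{equation}\label{main}
\begin{split}
\ii\partial_tu&=H_\e(\omega t)u,\qquad x\in\R^d,\\
H_\e(\theta)&:=-\Delta+|x|^2+V_0(x)+\e V_1(x,\theta),
\end{split}
\end{equation}
where $\theta\in\T^n$ and $\omega\in[1,2]^n$. We first describe the spaces and the potentials.

\smallskip
\noindent{\bf Subspaces and the spaces $\cH^s$.} For a linear subspace $A\subset\R^d$ let $x_A$ be the orthogonal projection of $x$ on $A$. The operator
\[
T_A=-\Delta_A+|x_A|^2-\dim A\quad\text{on }L^2(A)
\]
has the eigenvalues $2j$, $j\ge0$, with spectral projections $\Pi_j=\Pi_j^A$. For $A=\{0\}$ we set $L^2(A)=\C$ and $T_A=0$. The space $\cH^s=\cH^s(A)$ has the norm $\|u\|_s^2=\sum_j(1+j)^s\|\Pi_ju\|^2$. By a solution of \eqref{main} we mean one in $C(\R,\cH^1)\cap C^1(\R,\cH^{-1})$.

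\smallskip
\noindent{\bf Wave vectors.} Let $\nu$ be a real $d_1\times d$ matrix and put $\kappa_l=\nu^Tl\in\R^d$ for $l\in\Z^{d_1}$. We call $\nu$ \emph{Diophantine} if there are $\gamma,\tau_0>0$ such that, for $1\le r\le d$,
\begin{equation}\label{dio}
|\kappa_{l_1}\wedge\dots\wedge\kappa_{l_r}|\ge\gamma\big(\max_i|l_i|\big)^{-\tau_0}
\end{equation}
whenever the left side is not zero.

\smallskip
\noindent{\bf Oscillating potentials.} Fix $0\le\mu<\frac12$. With a real function $W(\varphi,\theta)=\sum_l\widehat W_l(\theta)e^{\ii l\cdot\varphi}$ on $\T^{d_1}\times\T^n$ we associate
\[
W^{[\mu]}(x,\theta)=\sum_{l\in\Z^{d_1}}\la x_{\R\kappa_l}\ra^{\mu}\,\widehat W_l(\theta)\,e^{\ii\kappa_l\cdot x}.
\]
Each wave may thus grow in the direction in which it oscillates. Note that $W^{[0]}(x,\theta)=W(\nu x,\theta)$.

\smallskip
\noindent{\bf Admissible potentials.} Fix nonzero subspaces $A^1,\dots,A^J$, not necessarily distinct, each spanned by wave vectors. Let
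\begin{equation}\label{Lq}
\mathcal X_\iota=L^{q_\iota}(A^\iota),\qquad \max\big\{1,\tfrac12\dim A^\iota\big\}<q_\iota<\infty.
\end{equation}
If $\dim A^\iota=1$, then $\mathcal X_\iota$ may also be the space of finite measures on $A^\iota$. A real potential is \emph{admissible of class $C^\beta$} if
\begin{equation}\label{adm}
V(x,\theta)=W^{[\mu]}(x,\theta)+\sum_{\iota=1}^Jw_\iota(x_{A^\iota},\theta)
\end{equation}
with $W\in C^\beta(\T^{d_1}\times\T^n)$ and $w_\iota\in C^\beta(\T^n,\mathcal X_\iota)$. The operator $H_\e(\theta)$ is defined as a form sum on $\cH^1$, and $H_0$ is its value at $\e=0$.

\begin{Theorem}\label{mainthm}
Let $\nu$ be Diophantine and $0\le\mu<\frac12$. There are $\beta_*,\varsigma>0$, depending only on $d,d_1,n,\tau_0,\mu$ and the spaces $\mathcal X_\iota$, with the following property. Let $V_0,V_1$ be admissible of class $C^{\beta_*}$, with $V_0$ independent of $\theta$. Then there are $\e_*,C>0$ and, for $0<\e<\e_*$, a closed set $D_\e\subset[1,2]^n$ with
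\[
\Meas([1,2]^n\setminus D_\e)\le C\e^\varsigma,
\]
such that \eqref{main} is reducible in $\cH^1$ for every $\omega\in D_\e$.

That is, there are unitary operators $\Psi(\theta)$ and a bounded self-adjoint operator $Q$ on $L^2(\R^d)$ such that $u(t)=\Psi(\omega t)v(t)$ solves \eqref{main} exactly when
\[
\ii\partial_tv=(H_0+\e Q)v.
\]
The maps $\Psi,\Psi^{-1}$ are continuous from $\T^n$ to $\fL(\cH^1)$, and
\[
\|\Psi-I\|_{C^1(\T^n,\fL(L^2))}\le C\e^{1/2},\qquad\|Q\|\le C.
\]
If $V_0,V_1$ are of class $C^\beta$ for all $\beta$, then $\Psi\in C^\infty(\T^n,\fL(L^2))$.
\end{Theorem}

\begin{remark}
Condition \eqref{dio} holds for almost every $\nu$ and for every $\nu$ with algebraic entries (Lemma \ref{diolemma}). It also holds for every invertible square matrix, so all smooth periodic potentials are admissible.
\end{remark}

\begin{remark}
For $d=1$ the theorem covers the perturbations $\la x\ra^\mu W(\nu x,\omega t)$ of \cite{LL21}, with $\mu<\frac12$ in place of $\mu<\frac13$, but it asks for more derivatives. For $d\ge2$ and $\mu>0$ it does not cover the isotropic weight $\la x\ra^\mu$. On classical orbits orthogonal to $\kappa_l$ that weight acts as an arbitrarily large coupling constant.
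\end{remark}

The dynamical consequences are as follows.

\begin{Corollary}\label{cordyn}
Let $\omega\in D_\e$.
\begin{itemize}
\item[(i)] Each $u_0\in\cH^1$ gives a unique solution of \eqref{main}. It is almost periodic in $\cH^1$, and for all $t\in\R$
\[
\big|\la H_\e(\omega t)u(t),u(t)\ra-\la H_\e(0)u_0,u_0\ra\big|\le C\e^{1/2}\|u_0\|_{L^2}^2 .
\]
\item[(ii)] The Floquet operator $-\ii\omega\cdot\partial_\theta+H_\e(\theta)$ has pure point spectrum.
\item[(iii)] Suppose that $V_0,V_1$ are of class $C^\beta$ for all $\beta$, and that all derivatives of the $w_\iota$ in $(x,\theta)$ are bounded. Then $\sup_t\|u(t)\|_s\le C_s\|u_0\|_s$ for every $s\ge0$.
\end{itemize}
\end{Corollary}

Next consider $N$ interacting particles $x_1,\dots,x_N\in\R^D$ in a harmonic trap and an optical lattice, with both the lattice and the interaction modulated:
\begin{equation}\label{Nbody}
\begin{split}
H_\e(\theta)={}&\sum_{i=1}^N\Big(-\Delta_{x_i}+|x_i|^2+W_0^{[\mu]}(x_i)+\e W_1^{[\mu]}(x_i,\theta)\Big)\\
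&+\big(g+\e f(\theta)\big)\sum_{i<j}w(x_i-x_j).
\end{split}
\end{equation}
Here $\nu$ is a $d_1\times D$ matrix.

\begin{Corollary}\label{corN}
Let $N\ge1$, $g\in\R$, $0\le\mu<\frac12$, and let $W_0,W_1,f$ be real and smooth. Let $w$ be the Coulomb potential $|y|^{-1}$ with $D\ge2$, the Dirac mass with $D=1$, or a real even function in $L^q(\R^D)$ with $\max\{1,D/2\}<q<\infty$. Then, for almost every $\nu$ and for every $\nu$ with algebraic entries, the conclusions of Theorem \ref{mainthm} and Corollary \ref{cordyn}(i),(ii) hold for \eqref{Nbody}. The operators $\Psi(\theta)$ and $Q$ commute with permutations of the particles.
\end{Corollary}

Thus, for most frequencies, a weakly driven trapped gas of bosons or fermions absorbs only a bounded amount of energy, whatever the strength of the interaction and the initial energy. The threshold $\e_*$ depends on $N$ and $g$.

\subsection{Related results and a critical lemma}
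In dimension one, reducibility for decaying perturbations goes back to Combescure \cite{Com87}, W.-M.~Wang \cite{Wang08} and Gr\'ebert--Thomann \cite{GT11}. Bambusi \cite{BamI,BamII} treated unbounded symbols, and noted that terms such as $\cos(x-\omega t)$ fall outside his calculus. Liang and Luo \cite{LL21}, whose paper is our starting point, reached these terms through a decay estimate for their Hermite matrix elements; see also \cite{XLWL}. Bounded potentials under a condition on $\partial_xV$ are treated in \cite{LW22a,HW25}.

For $d\ge2$, two classes have been treated. The first consists of small potentials that decay at infinity, studied by Gr\'ebert--Paturel \cite{GP19}, with finite smoothness in \cite{LW19} and with logarithmic decay in \cite{LW22b}. The second consists of polynomials of degree two, studied by Bambusi--Gr\'ebert--Maspero--Robert \cite{BGMR18}. For more general symbols, \cite{BGMR21} proves that Sobolev norms grow more slowly than any power of $t$. Haus and Wang \cite{HW25} record the case of general unbounded potentials as open, and Theorem \ref{mainthm} settles it for the class \eqref{adm}. We know of no earlier reducibility result even for
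\[
\cos(x_1-\omega_1t)+\cos(x_2-\omega_2t)+\cos(x_1+x_2)\quad\text{on }\R^2,
\]
or for three particles with a modulated short-range pair interaction.

The obstacle is geometric. At every energy there are classical orbits along which a given wave does not oscillate, or along which two particles stay together. Hence the matrix elements do not decay, and the perturbed eigenvalues do not approach the unperturbed ones. Our replacement for decay is the lemma below. Attach to each term of \eqref{adm} its subspace, $\R\kappa_l$ or $A^\iota$. Let $L$ be $\R^d$ or a sum of such subspaces. Denote by $H_{0,L}$ the oscillator on $L^2(L)$ perturbed by those terms of $V_0$ whose subspace lies in $L$.

\begin{lemma}\label{critical}
There are $C,\sigma>0$ such that, for every $L\ne\{0\}$ and $j\ge1$, the $j$-th eigenvalue of $H_{0,L}$ lies within $Cj^{-\sigma}$, modulo $\Z$, of an eigenvalue of some $H_{0,L'}$ with $L'\subsetneq L$.
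\end{lemma}

Repeated use of this lemma shows that the spectrum is very thin modulo $\Z$. The same proof applies to any normal form that is approximately conjugate to the equation. We can therefore run the KAM iteration in the plain operator norm, for all subsystems at once, and recover the information on the spectrum at each step from the original equation.

Several ideas are borrowed. Lemma \ref{critical} is a quantitative phase space analogue of the HVZ theorem, and its proof adapts the Ruelle--Simon partition of unity \cite[Ch.~3]{CFKS}. Controlling small divisors through lower-dimensional limits is the idea behind the T\"oplitz--Lipschitz property of Eliasson--Kuksin \cite{EK09}. Zones attached to subspaces spanned by wave vectors are used in \cite{PS12,BLM22}. Our matrix classes are variants of those in \cite{GT11,GP19}, and the integral formula for the homological equation comes from \cite{BDM83}.

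Section \ref{secKAM} states an abstract reducibility theorem, and Section \ref{secapp} derives the main results from it. Lemma \ref{critical} is proved in Section \ref{seceig} and the abstract theorem in Section \ref{secproof}. Two elementary lemmas are left to the appendix.

\smallskip
\noindent{\it Notations.} We write $\la x\ra=\sqrt{1+|x|^2}$, $|k|=\sum_i|k_i|$ for integer vectors, and $\|\lambda\|_{2\Z}=\dist(\lambda,2\Z)$. The symbol $\|\cdot\|$ denotes the $L^2$ norm or the corresponding operator norm, and $\fL$ denotes bounded operators. The Hermite functions on $\R$ are $h_j$, $j\ge0$. Eigenvalues are listed in increasing order, with multiplicity. Constants $C$ never depend on $\e$, $\omega$, the subsystem or the step of the iteration.

\section{A KAM Theorem}\label{secKAM}

\subsection{Setting}
\emph{Infinite matrices.} A block matrix on a subspace $A$ is a family $X=(X_{ij})_{i,j\ge0}$ of linear maps $X_{ij}:\operatorname{Ran}\Pi_j\to\operatorname{Ran}\Pi_i$. It is Hermitian if $X_{ij}^*=X_{ji}$. An operator or a form $X$ is identified with $(\Pi_iX\Pi_j)$. Fix $0<\alpha\le\frac12$ and put $\delta=\alpha/2$. The Banach spaces $\cM_\alpha(A)$, $\cN(A)$ and $\cN^+(A)$ are defined by the norms
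\begin{gather*}
|X|_\alpha=\sup_{i,j}(1+i+j)^\alpha\|X_{ij}\|,\qquad
|X|_{\cN}=\sup_{i,j}(1+|i-j|)^\delta\|X_{ij}\|,\\
|X|_+=\sup_{i,j}(1+|i-j|)^{1+\delta/2}\|X_{ij}\|.
\end{gather*}

\begin{lemma}\label{algebra}
With constants depending only on $\alpha$,
\[
|XF|_\cN+|FX|_\cN\le C|X|_\cN|F|_+,\qquad|FF'|_+\le C|F|_+|F'|_+ .
\]
The space $\cN^+$ embeds in $\fL(\cH^s)$ for $s=0,\pm1$. The space $\cN$ embeds in the compact operators from $\cH^1$ to $\cH^{-1}$.
\end{lemma}

The proof is in the appendix. In particular, for Hermitian $X\in\cN(A)$ the form sum $T_A+X$ is self-adjoint, with form domain $\cH^1$ and compact resolvent.

\emph{Extension and truncation.} If $A\subset L$, then $L^2(L)=L^2(A)\otimes L^2(L\ominus A)$ and $T_L=T_A+T_{L\ominus A}$. We identify $X\in\cM_\alpha(A)$ with $X\otimes I$. The $(i,j)$ block of $X\otimes I$ is the orthogonal sum of the maps $X_{i-p,j-p}\otimes\Pi_p^{L\ominus A}$, $0\le p\le\min\{i,j\}$. For an integer $M\ge1$ put
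\[
X^M=\Pi^A_{\le M}X\Pi^A_{\le M},\qquad\Pi^A_{\le M}=\sum_{j\le M}\Pi^A_j.
\]
Since $i+j-2p\ge|i-j|$, we have
\begin{equation}\label{ext}
|X|_{\cN(L)}\le|X|_\alpha,\quad|X-X^M|_{\cN(L)}\le M^{-\delta}|X|_\alpha,\quad\|X^M\|\le(M+1)|X|_\alpha .
\end{equation}

\emph{Conjugacy.} Given $\omega$, put $\mathsf D=-\ii\omega\cdot\partial_\theta$. Let $\Phi\in C^1(\T^n,\fL(L^2))$ be unitary, with $\Phi,\Phi^{-1}$ continuous from $\T^n$ to $\fL(\cH^1)$, and hence to $\fL(\cH^{-1})$. We write $H\conj{\Phi}H'$ if
\begin{equation}\label{conjdef}
H(\theta)\Phi(\theta)+(\mathsf D\Phi)(\theta)=\Phi(\theta)H'(\theta)\quad\text{in }\fL(\cH^1,\cH^{-1})
\end{equation}
for all $\theta$. In this case $u=\Phi(\omega t)v$ solves $\ii\partial_tu=H(\omega t)u$ exactly when $\ii\partial_tv=H'(\omega t)v$. Conjugacies can be composed.

\subsection{The reducibility theorem}
Let $(A_m)_{m\ge1}$ be subspaces of $\R^d$ with $A_1=\R^d$. Let $S_m\in\cM_\alpha(A_m)$ and $P_m\in C^\beta(\T^n,\cM_\alpha(A_m))$ be Hermitian. We make two assumptions, with constants $C_0,\tau\ge1$.

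\smallskip
\noindent{\bf Hypothesis A1 -- Angles.} For every $M\ge1$, every nonempty $I\subset\{1,\dots,M\}$ and every $x\in\sum_{m\in I}A_m$,
\[
|x|\le C_0M^\tau\max_{m\in I}|x_{A_m}|.
\]
\noindent{\bf Hypothesis A2 -- Summability.}
\[
\sum_{m\ge1}m^\alpha\big(|S_m|_\alpha+\|P_m\|_{C^\beta(\T^n,\cM_\alpha)}\big)\le C_0 .
\]

Put $T=T_{\R^d}$, $S=\sum_mS_m$ and $P=\sum_mP_m$. By \eqref{ext} the sums converge in $\cN(\R^d)$.

\begin{Theorem}\label{KAM}
There are $\beta_0,\varsigma>0$, depending only on $d,n,\alpha,\tau$, such that the following holds under A1 and A2 with $\beta=\beta_0$. For all small $\e>0$ there is a closed set $D_\e\subset[1,2]^n$ with $\Meas([1,2]^n\setminus D_\e)\le C\e^\varsigma$ such that, for $\omega\in D_\e$,
\[
T+S+\e P(\theta)\conj{\Psi}T+S+\e Q .
\]
Here $Q$ is self-adjoint and independent of $\theta$, $\|Q\|\le C$, and $\|\Psi-I\|_{C^1}\le C\e^{1/2}$. If the sum in A2 is finite for every $\beta$, then $\Psi\in C^\infty(\T^n,\fL(L^2))$. Every unitary operator that commutes with $T$, $S$ and all $P(\theta)$ commutes with $Q$ and all $\Psi(\theta)$.
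\end{Theorem}

\section{Application to the Quantum Harmonic Oscillator -- Proof of the Main Theorems}\label{secapp}

We check that each term of \eqref{adm} lies in $\cM_\alpha$ on its own subspace. We use the bounds of Koch and Tataru \cite{KT05} in the following form. First, $\|h_j\|_\infty\le C(1+j)^{-1/12}$. Second, if $2<r<\infty$ and $(\dim A-2)r<2\dim A$, then
\begin{equation}\label{KT}
\|\Pi_j^A\|_{L^2\to L^r}\le C(1+j)^{-\alpha}\quad\text{for some }\alpha>0.
\end{equation}

\begin{lemma}\label{cluster}
Each $\mathcal X_\iota$ embeds in $\cM_\alpha(A^\iota)$ for some $\alpha>0$.
\end{lemma}
\begin{proof}
For $w\in L^q$ let $2/r+1/q=1$. By \eqref{Lq} this $r$ is allowed in \eqref{KT}. H\"older's inequality gives $\|\Pi_iw\Pi_j\|\le C\|w\|_{L^q}(1+i)^{-\alpha}(1+j)^{-\alpha}$. For a measure on a line, use the bound on $\|h_j\|_\infty$.
\end{proof}

The next lemma is a variant of the key estimate of \cite{LL21}, with a wider range of $\mu$ and a weaker rate.

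\begin{lemma}\label{wave}
There is an absolute constant $r_0$ such that, for $0\le\mu<\frac12$ and real $\kappa\ne0$,
\[
\Big|\int_\R\la x\ra^\mu e^{\ii\kappa x}h_ih_j\,dx\Big|\le C_\mu\la\kappa\ra^{r_0}\big(1+|\kappa|^{-1/2}\big)(1+i+j)^{-\frac{1-2\mu}{24}}.
\]
\end{lemma}
\begin{proof}
Let $\chi_0$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $\chi(x)=\chi_0(x)-\chi_0(2x)$ and $R=(1+i+j)^{1/12}$, so that
\[
1=\chi_0(x/R)+\sum_{X\in\{2R,4R,\dots\}}\chi(x/X).
\]
The first piece contributes at most $CR^{\mu+1/2}\|h_{\max\{i,j\}}\|_\infty\le CR^{\mu-1/2}$.

Let $V=\chi(x/X)\la x\ra^\mu e^{\ii\kappa x}$ and $x(t)=x\cos t+\xi\sin t$. The operator $e^{\ii tT/2}Ve^{-\ii tT/2}$ has Weyl symbol $V(x(t))$. Hence $\la Vh_j,h_i\ra$ is a matrix element of the operator with Weyl symbol
\[
a(x,\xi)=\frac1{2\pi}\int_0^{2\pi}V(x(t))e^{-\ii(i-j)t}\,dt .
\]
A derivative of $a$ of order $r$ is an oscillatory integral with phase $\kappa x(t)-(i-j)t$. Its amplitude is supported in $X/2\le|x(t)|\le2X$, a union of boundedly many intervals on which $x(t)$ is monotone. The supremum and the total variation of the amplitude are therefore $O(\la\kappa\ra^rX^\mu)$. On these intervals the second derivative of the phase has modulus $|\kappa x(t)|\ge|\kappa|X/2$. Van der Corput's lemma \cite[Ch.~VIII, \S1.2]{Stein} bounds the integral by $C_r\la\kappa\ra^r|\kappa|^{-1/2}X^{\mu-1/2}$, uniformly in $x,\xi,i,j$.

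By the Calder\'on--Vaillancourt theorem \cite[Ch.~2]{Fol}, the norm of a Weyl operator is bounded by the sup norms of the derivatives of its symbol up to a fixed order $r_0$. Summing over $X$ gives $C\la\kappa\ra^{r_0}|\kappa|^{-1/2}R^{\mu-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Subtracting $d$ from $H_\e$ changes solutions by a phase only. We list the terms of $V_0$ as $S_m$ and those of $V_1$ as $P_m$. First comes a zero term with $A_1=\R^d$. Next come the $J$ terms with subspaces $A^\iota$. Last come the terms
\[
\la x_{A_m}\ra^\mu\operatorname{Re}\big(\widehat W_le^{\ii\kappa_l\cdot x}\big),\qquad A_m=\R\kappa_l,
\]
in order of increasing $|l|$, so that $|l|\le m\le C(1+|l|)^{d_1}$. Choose $\alpha\le(1-2\mu)/24$ small enough for Lemma \ref{cluster}.

Hypothesis A1 is trivial if $1\in I$. Otherwise $\sum_{m\in I}A_m$ has a basis $\kappa_{l_1},\dots,\kappa_{l_r}$, with $|l_i|\le CM$ and each $\kappa_{l_i}$ in some $A_m$, $m\in I$. By \eqref{dio} the dual basis has size $O(M^{\tau_0+d-1})$. Also $|\kappa_{l_i}\cdot x|\le CM\max_{m\in I}|x_{A_m}|$. So A1 holds with $\tau=\tau_0+d$.

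If $\kappa_l\ne0$, then $|\kappa_l|\ge\gamma|l|^{-\tau_0}$; if $\kappa_l=0$, the term is a scalar. By Lemma \ref{wave}, the summand of A2 indexed by $l$ is
\[
O\big((1+|l|)^{d_1+r_0+\tau_0+\beta_0-\beta_*}\big).
\]
Thus A2 holds for an integer $\beta_*>\beta_0+2d_1+r_0+\tau_0$. For smooth data the sum is finite for every $\beta$. Now apply Theorem \ref{KAM}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cordyn}]
The operator $H_\infty=H_0+\e Q$ has compact resolvent and form domain $\cH^1$. Hence $v(t)=e^{-\ii tH_\infty}v(0)$ is almost periodic in $\cH^1$, and so is $u$. By \eqref{conjdef},
\[
\la H_\e(\omega t)u,u\ra=\la H_\infty v,v\ra-\la\Psi^{-1}(\mathsf D\Psi)v,v\ra.
\]
The first term is constant in time, which gives (i). The Floquet operator is unitarily equivalent through $\Psi$ to $\mathsf D+H_\infty$, which gives (ii).

In case (iii) all derivatives of $V=V_0+\e V_1$ are $O(\la x\ra^\mu)$. So $V$ and its $\theta$-derivatives map $\cH^{s+1}$ to $\cH^s$, and $[T,V]$ maps $\cH^{s+2}$ to $\cH^s$. The flow therefore preserves $\cH^{2r}$ for $r\in\mathbb N$ (see \cite{MR17}). Differentiating the equation gives $\partial_t^ju=(-\ii T)^ju+R_j(t)u$ for $1\le j\le r$, with $R_j(t):\cH^{2j-1}\to L^2$ uniformly bounded. Thus $\|u(t)\|_{2r}$ is comparable to $\sum_{j\le r}\|\partial_t^ju(t)\|$, uniformly in $t$. As $\Psi$ is smooth, this sum is comparable to $\sum_{j\le r}\|\partial_t^jv(t)\|$, which is constant. Interpolation gives all $s\ge0$.
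\end{proof}

\begin{proof}[Proof of Corollary \ref{corN}]
Take $d=ND$. Form a matrix whose rows are the rows of $\nu$, placed in the slot of each particle, together with the standard basis of $\R^d$. By Lemma \ref{diolemma} it is Diophantine for the stated $\nu$. The function $w(x_i-x_j)$ depends only on the projection of $x$ on the $D$-dimensional subspace
\[
\{x_i=-x_j,\ x_k=0\text{ for }k\ne i,j\},
\]
which is spanned by integer vectors. For $D\ge2$, the Coulomb potential is the sum of a function in $L^{3D/4}$ and one in $L^{2D}$. So the potentials are admissible. The statement on permutations follows from the last assertion of Theorem \ref{KAM}.
\end{proof}

\section{Estimates on eigenvalues}\label{seceig}

In this section A1 and A2 hold with $\beta\ge1$, and $0\le\e\le1$. Let $\cL$ be the set of all sums of the $A_m$, including $\{0\}$. The \emph{height} $\hgt(L)$ of $L\in\cL$ is the least $M\ge1$ such that $L$ is a sum of some of $A_1,\dots,A_M$; we put $\hgt(\{0\})=1$. At most $d$ summands are needed, so
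\begin{equation}\label{count}
\#\{L\in\cL:\hgt(L)\le M\}\le(M+1)^d.
\end{equation}
The subsystem $L$ lives on $L^2(L)$. Its potential and its truncated potential are
\[
V_L=\sum_{A_m\subset L}(S_m+\e P_m),\qquad
V_L^M=\sum_{A_m\subset L,\ m\le M}(S_m+\e P_m)^M .
\]
We also write $S_L=\sum_{A_m\subset L}S_m$. By A2 and \eqref{ext}, the values of $V_L$ and $V_L^M$ have norm at most $C_0$ in $\cN(L)$. Both maps are uniformly bounded in $C^1(\T^n,\cN(L))$, and
\begin{equation}\label{trunc}
\|V_L-V_L^M\|_{C^1(\T^n,\cN(L))}\le CM^{-\delta}.
\end{equation}

\subsection{Reduction to bounded perturbations}

\begin{lemma}\label{reg}
There is $C_1$, independent of $L$, with the following property. On the ball $|X|_\cN<2C_0$ of $\cN(L)$ there are analytic maps $F$, with values in $\cN^+(L)$, and $B$, with values in $\fL(L^2(L))$, such that
\[
e^{-F(X)}(T_L+X)e^{F(X)}=T_L+B(X)
\]
and
\[
|F(X)|_+\le1,\qquad\|e^{F(X)}-I\|\le\tfrac1{20},\qquad\|B(X)\|\le C_1.
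\]
If $X$ is Hermitian, then $F(X)^*=-F(X)$ and $B(X)^*=B(X)$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be large, and let $\Gamma$ be the projection which keeps only the blocks with $|i-j|>\Lambda$. For $Z\in\Gamma\cN$ define $F$, supported on the same blocks, by $F_{ij}=Z_{ij}/(2i-2j)$. Then $[T_L,F]=Z$ and $|F|_+\le\Lambda^{-\delta/2}|Z|_\cN$. By Lemma \ref{algebra}, we have in $\fL(\cH^1,\cH^{-1})$
\begin{gather*}
e^{-F}(T_L+X)e^F=T_L+X+Z+\mathcal R(X,Z),\\
\mathcal R(X,Z)=e^{-F}Xe^F-X+\int_0^1\big(e^{-sF}Ze^{sF}-Z\big)\,ds.
\end{gather*}
For $|X|_\cN<2C_0$ and $|Z|_\cN\le4C_0$, the map $\mathcal R$ is analytic with values in $\cN$. Both $\mathcal R$ and $\partial_Z\mathcal R$ are $O(\Lambda^{-\delta/2})$.

For $\Lambda$ large, $Z\mapsto-\Gamma(X+\mathcal R(X,Z))$ is thus a contraction of this ball. Its fixed point is analytic in $X$, and Hermitian when $X$ is. The remaining term $B=(1-\Gamma)(X+\mathcal R)$ has at most $2\Lambda+1$ nonzero diagonals, so it is bounded. The bounds on $F$ hold for $\Lambda$ large.
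\end{proof}

For a Hermitian $C^1$ map $V(\theta)$ with $|V(\theta)|_\cN\le C_0$, put
\[
U[V]=e^{F(V)},\qquad G[V]=B(V)+U[V]^{-1}\,\mathsf DU[V].
\]
Then $G[V]$ is bounded and self-adjoint, and
\begin{equation}\label{UG}
T_L+V\conj{U[V]}T_L+G[V].
\end{equation}
By Cauchy's estimates and \eqref{trunc},
\begin{equation}\label{Gdiff}
\sup_\theta\|G[V_L]-G[V_L^M]\|\le CM^{-\delta}.
\end{equation}

\subsection{A partition of unity in phase space}
Put $q_0=(d+3)(\tau+2d+3)$.

\begin{lemma}\label{partition}
Let $L\in\cL\setminus\{\{0\}\}$ and $M\ge1$, and let $\cL'$ be the set of $L'\in\cL$ with $L'\subsetneq L$ and $\hgt(L')\le M$. There is an operator
\[
Y=(Y_{L'})_{L'\in\cL'}:L^2(L)\longrightarrow\bigoplus_{L'\in\cL'}L^2(L)
\]
with the following properties.
\begin{itemize}
\item[(i)] $\|Y\|\le1$, and each $Y_{L'}$ commutes with $T_L$.
\item[(ii)] $\sum_{L'}\|Y_{L'}V_L^M(\theta)-V_{L'}^M(\theta)Y_{L'}\|^2\le CM^{-2}$ for all $\theta$.
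\item[(iii)] Let $\|v\|=1$ and $\|(T_L-\lambda)v\|\le C_1+1$. If $\hgt(L)>M$ or $\lambda\ge M^{q_0}$, then $\|Yv\|^2\ge1-C/M$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) \emph{Coherent states.} Let $\ell=\dim L$. For $z=(y,\xi)\in L\times L$ put
\[
z_A=(y_A,\xi_A),\qquad e_z(x)=\pi^{-\ell/4}e^{\ii\xi\cdot x-|x-y|^2/2}.
\]
We recall some standard facts \cite[Ch.~1]{Fol}. The map $\cB u(z)=(2\pi)^{-\ell/2}\la u,e_z\ra$ is an isometry from $L^2(L)$ into $L^2(L\times L)$. Moreover
\[
|\la e_z,e_{z'}\ra|=e^{-|z-z'|^2/4},\qquad\|\Pi_je_z\|^2=e^{-s}s^j/j!,\quad s=|z|^2/2.
\]
Up to a phase, $e^{-\ii tT_L}$ acts on $e_z$ by rotating $(y,\xi)$ through the angle $2t$.

For a bounded real Lipschitz function $f$ put $\Op(f)=\cB^*f\cB$. If $f$ is invariant under these rotations, then $\Op(f)$ commutes with $T_L$. The projection $\mathsf P=\cB\cB^*$ has a Gaussian kernel, so $\|[f,\mathsf P]\|\le C\Lip f$ by Schur's test. Since $(1-\mathsf P)f\cB=[f,\mathsf P]\cB$, we obtain
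\begin{equation}\label{square}
0\le\Op(f^2)-\Op(f)^2\le C(\Lip f)^2 .
\end{equation}

(b) \emph{Commutators.} Let $A\subset L$, and let $X$ be a bounded operator on $L^2(A)$ with $X=X^M$. We claim that
\begin{equation}\label{comm}
\|[\Op(f),X]\|\le CM^{d+1}\|X\|\Lip f,
\end{equation}
and that $\|\Op(f)X\|$ obeys the same bound if $f$ vanishes on $\{z_A=0\}$.

For $\zeta\in A\times A$ and $s=|\zeta|^2/2$ we have $\sum_{j\le M}e^{-s}s^j/j!\le2^Me^{-s/2}$. Hence
\[
\|\Pi^A_{\le M}e_\zeta\|\le\phi(\zeta):=\min\{1,2^{M/2}e^{-|\zeta|^2/8}\}.
\]
Write $z_\perp=z-z_A$. Coherent states are tensor products, so the kernel of $\cB X\cB^*$ is bounded by
\[
\|X\|\,\phi(z_A)\,\phi(z'_A)\,e^{-|z_\perp-z'_\perp|^2/4}.
\]
Multiply this by $|z_A|+|z'_A|+|z_\perp-z'_\perp|$. The integral of the product in either variable is at most $CM^{d+1}\|X\|$, because $\phi(\zeta)\le e^{-|\zeta|^2/16}$ for $|\zeta|\ge C\sqrt M$. Now
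\[
[\Op(f),X]=\cB^*[f,\cB X\cB^*]\cB,\qquad\Op(f)X=\cB^*f(\cB X\cB^*)\cB.
\]
In the second case $|f(z)|\le|z_A|\Lip f$. Schur's test proves both claims.

(c) \emph{The cutoffs.} Put $\varrho=M^{2d+3}$ and $\varrho_1=2C_0M^\tau\varrho$. For $L'\in\cL'$ let $g_{L'}(z)$ be the minimum of $1$ and of the numbers
\[
|z_{A_m}|/\varrho,\qquad m\le M,\quad A_m\subset L,\quad A_m\not\subset L'.
\]
If $\hgt(L)>M$ put $g_L=0$. Otherwise put $g_L(z)=\min\{1,\max\{0,2-|z|/\varrho_1\}\}$. All these functions are rotation invariant and $\varrho^{-1}$-Lipschitz.

At every point $z$ one of them equals $1$. Indeed, let $L'(z)$ be the sum of all $A_m\subset L$ with $m\le M$ and $|z_{A_m}|<\varrho$. If $L'(z)\ne L$, then $L'(z)\in\cL'$ and $g_{L'(z)}(z)=1$. If $L'(z)=L$, then $\hgt(L)\le M$ and A1 gives $|z|\le\varrho_1$, so $g_L(z)=1$.

For $L'\in\cL'\cup\{L\}$ let $f_{L'}=g_{L'}\big(\sum_{L''}g_{L''}^2\big)^{-1/2}$. Then $\sum f_{L'}^2=1$, and \eqref{count} gives $\Lip f_{L'}\le CM^{d/2}/\varrho$. We define $Y_{L'}=\Op(f_{L'})$ for $L'\in\cL'$.

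(d) \emph{Conclusion.} Property (i) follows from \eqref{square}. For (ii), put $X_m=(S_m+\e P_m)^M$. Then
\[
Y_{L'}V_L^M-V_{L'}^MY_{L'}=\sum_{\substack{m\le M\\A_m\subset L'}}[Y_{L'},X_m]+\sum_{\substack{m\le M\\A_m\subset L,\ A_m\not\subset L'}}Y_{L'}X_m .
\]
In the last sum $f_{L'}$ vanishes on $\{z_{A_m}=0\}$. By \eqref{ext}, $\sum_m\|X_m\|\le CM$. So (b) bounds the right side by $CM^{d+2}M^{d/2}/\varrho$. Squaring and summing over at most $(M+1)^d$ subspaces gives (ii).

For (iii), \eqref{square} gives
\[
\|Yv\|^2\ge1-\la\Op(f_L^2)v,v\ra-C/M.
\]
If $\hgt(L)>M$, then $f_L=0$. If $\lambda\ge M^{q_0}$, we use
\[
\lambda|\la v,e_z\ra|\le\|(T_L-\lambda)v\|+\|T_Le_z\|\le C(1+|z|^2).
\]
Since $f_L$ is supported in $|z|\le2\varrho_1$, this gives $\la\Op(f_L^2)v,v\ra\le C\varrho_1^{2d+4}\lambda^{-2}\le C/M$.
\end{proof}

\subsection{Proof of Lemma \ref{critical}}
We prove the stronger statement needed in the iteration. A \emph{label} is a pair $a=(L,j)$ with $L\in\cL$ and $j\ge1$, where $j=1$ if $L=\{0\}$. Its \emph{complexity} is $c(a)=\max\{\hgt(L),j\}$. Put
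\[
\sigma=\delta/(dq_0).
\]

\begin{lemma}\label{structure}
There is $C_2$ with the following property. Let $\omega\in[1,2]^n$ and $\e'\ge0$. Suppose that for every $L\in\cL$
\[
T_L+G[V_L]\conj{\Phi_L}H_L+E_L(\theta),
\]
where $H_L$ is self-adjoint and independent of $\theta$, and for all $\theta$
\[
\|H_L-T_L\|\le C_1+1,\qquad\|E_L(\theta)\|\le\e',\qquad\|\Phi_L(\theta)-I\|\le\tfrac1{20}.
\]
For $a=(L,j)$ let $\lambda_a$ be the $j$-th eigenvalue of $H_L$. If $L\ne\{0\}$, there is a label $a'=(L',j')$ with $L'\subsetneq L$ and
\[
\|\lambda_a-\lambda_{a'}\|_{2\Z}\le C_2\big(c(a)^{-\sigma}+\e'\big).
\]
\end{lemma}
\begin{proof}
The left side is at most $1$, so we may assume that $c(a)$ is large. Let $M$ be the integer part of $c(a)^{1/(dq_0)}$. Write $\lambda=\lambda_a$ and take a unit vector $v$ with $H_Lv=\lambda v$. Then $\|(T_L-\lambda)v\|\le C_1+1$.

The $j$-th eigenvalue of $T_L$ is at least $2j^{1/d}-2$. If $\hgt(L)\le M$, then $c(a)=j$, and so $\lambda\ge2j^{1/d}-C_1-3\ge M^{q_0}$. In either case Lemma \ref{partition}(iii) applies, and $\|Yv\|\ge\frac34$.

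For every $L''\in\cL$ put $\Phi^M_{L''}=U[V^M_{L''}]\Phi_{L''}$. By \eqref{UG} and \eqref{Gdiff},
\begin{gather*}
T_{L''}+V^M_{L''}\conj{\Phi^M_{L''}}H_{L''}+E^M_{L''},\\
\|E^M_{L''}\|\le\e'+CM^{-\delta},\qquad\|\Phi^M_{L''}-I\|\le\tfrac1{10}.
\end{gather*}
On $\bigoplus_{L'\in\cL'}L^2(L)$ let $\widetilde\Phi,\widetilde V,\widetilde E$ be the direct sums of the operators $\Phi^M_{L'},V^M_{L'},E^M_{L'}$, extended to $L^2(L)$. Put
\[
\widetilde H=\bigoplus_{L'\in\cL'}\big(H_{L'}+T_{L\ominus L'}\big),\qquad\mathcal Y(\theta)=\widetilde\Phi(\theta)^{-1}\,Y\,\Phi^M_L(\theta).
\]
Since $Y$ is independent of $\theta$ and commutes with $T_L$, the conjugacies give
\[
\widetilde H\mathcal Y-\mathcal YH_L+\mathsf D\mathcal Y
=\widetilde\Phi^{-1}\big(\widetilde VY-YV^M_L\big)\Phi^M_L-\widetilde E\mathcal Y+\mathcal YE^M_L .
\]
By Lemma \ref{partition}(ii), the right side has norm at most $C(M^{-\delta}+\e')$.

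Apply this identity to $v$ and average over $\T^n$. The term $\mathsf D\mathcal Y$ drops out. So the mean $w$ of $\mathcal Y(\theta)v$ lies in the domain of $\widetilde H$, and
\[
\|(\widetilde H-\lambda)w\|\le C(M^{-\delta}+\e').
\]
Since $\|\mathcal Y-Y\|\le\frac15$, we have $\|w\|\ge\frac12$. Hence $\lambda$ is within $2C(M^{-\delta}+\e')$ of the spectrum of $\widetilde H$. That spectrum consists of the numbers $\lambda_{(L',j')}+2p$ with $L'\in\cL'$ and integers $p\ge0$.
\end{proof}

To obtain Lemma \ref{critical}, use the list of terms from Section \ref{secapp} and take $\e=\e'=0$, $\Phi_L=I$ and $H_L=T_L+B(S_L)$. This operator is unitarily equivalent to $H_{0,L}-\dim L$. \qed

\section{Proof of the KAM Theorem}\label{secproof}

Fix the constants
\[
q=\frac{2(n+2d+3)}{\sigma},\qquad\tau_1=\sigma q^{2d+1},\qquad\rho=2\tau_1+2,
\]
an integer $\beta_1\ge6\rho+1$, and $\beta_0=\beta_1+n+2$.

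For a bounded operator depending on $\omega\in[1,2]^n$, let $\|\cdot\|^{\rm lip}$ be the sum of its supremum norm and its Lipschitz constant. For $X=\sum_k\widehat X_k(\omega)e^{\ii k\cdot\theta}$ put
\[
[X]_r=\sum_{k\in\Z^n}(1+|k|)^r\|\widehat X_k\|^{\rm lip}.
\]
These norms are submultiplicative. They also satisfy
\begin{equation}\label{tame}
[XX']_r\le C_r\big([X]_r[X']_0+[X]_0[X']_r\big),\qquad[X]_r\le[X]_0^{3/4}[X]_{4r}^{1/4}.
\end{equation}
From $[X^p]_r\le p^{r+1}[X]_r[X]_0^{p-1}$ we get $[e^X-I]_r\le C_r[X]_r$ when $[X]_0\le1$.

\subsection{The iteration}
The construction is carried out for every $L\in\cL$ and every $\omega\in[1,2]^n$, resonant or not. We omit the index $L$. Start with
\[
H^0=T_L+B(S_L),\qquad E^0=G[V_L]-B(S_L),\qquad\Phi^0=I.
\]
The map $E^0$ is affine in $\omega$. By Lemma \ref{reg} and the chain rule it is $O(\e)$ in $C^{\beta_0-1}(\T^n,\fL(L^2))$. Hence $[E^0]_{\beta_1}\le C_3\e$, with $C_3$ independent of $L$. Put
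\[
K_0=(C_3\e)^{-1/(4\rho)},\qquad K_{p+1}=K_p^{3/2},\qquad\eta_p=K_p^{-\tau_1}.
\]

Choose a smooth, real, odd function $\varphi$ with $\varphi(\lambda)=1/\lambda$ for $|\lambda|\ge1$. Since $\varphi,\varphi''\in L^2$, we can write $\varphi(\lambda)=\int\psi(t)e^{\ii t\lambda}dt$ with $\int(1+|t|)|\psi(t)|\,dt<\infty$. Given $H^p$ and $E^p$, define
\begin{equation}\label{Xi}
\Xi^p=-\sum_{0<|k|\le K_p}e^{\ii k\cdot\theta}\int_\R\psi(\eta_pt)\,e^{\ii t\,\omega\cdot k}\,e^{\ii tH^p}\,\widehat E^p_k\,e^{-\ii tH^p}\,dt .
\end{equation}
As $\varphi$ is real and odd, $\Xi^p$ is anti-self-adjoint. Split $E^p=\widehat E^p_0+E^\flat+E^\sharp$, where $E^\flat$ contains the modes $0<|k|\le K_p$ and $E^\sharp$ the modes $|k|>K_p$. Set
\begin{align*}
H^{p+1}&=H^p+\widehat E^p_0,\qquad\Phi^{p+1}=\Phi^pe^{\Xi^p},\\
E^{p+1}&=E^\sharp+\int_0^1e^{-s\Xi^p}\big[E^p-(1-s)E^\flat,\ \Xi^p\big]e^{s\Xi^p}\,ds .
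\end{align*}

\begin{lemma}\label{iter}
For $\e$ small and all $p\ge0$,
\[
[E^p]_0\le K_p^{-4\rho},\qquad\|H^p-H^0\|^{\rm lip}\le2C_3\e,\qquad[\Phi^p-I]_1\le C\e^{1/2}.
\]
The sequence $\Phi^p$ converges in $[\,\cdot\,]_1$. It converges in $[\,\cdot\,]_r$ whenever $[E^0]_{4r}<\infty$.
\end{lemma}
\begin{proof}
Assume that $[E^{p'}]_0\le K_{p'}^{-4\rho}$ for $p'\le p$. Then $\|H^p-H^0\|^{\rm lip}\le2C_3\e\le1$. By Duhamel's formula, $e^{\ii tH^p}$ has Lipschitz constant at most $|t|$ in $\omega$. So \eqref{Xi} gives, for every $r\ge0$,
\[
[\Xi^p]_r\le CK_p\eta_p^{-2}[E^p]_r\le K_p^\rho[E^p]_r .
\]
By \eqref{tame},
\begin{align*}
[E^{p+1}]_r&\le\big(1+C_rK_p^{-3\rho}\big)[E^p]_r,\\
[E^{p+1}]_0&\le K_p^{-\beta_1}[E^p]_{\beta_1}+CK_p^{-7\rho}.
\end{align*}
The first inequality keeps $[E^p]_{\beta_1}\le2C_3\e\le1$. The second then gives $[E^{p+1}]_0\le K_p^{-6\rho}=K_{p+1}^{-4\rho}$, which closes the induction.

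The first inequality also shows that $[E^p]_{4r}\le C_r[E^0]_{4r}$ for all $p$. Interpolation yields $[\Xi^p]_r\le C_rK_p^{-2\rho}[E^0]_{4r}^{1/4}$. This is summable, and $K_0^{-2\rho}=(C_3\e)^{1/2}$. The claims on $\Phi^p$ follow.
\end{proof}

For a label $a=(L,j)$ let $\lambda^p_a(\omega)$ be the $j$-th eigenvalue of $H^p_L(\omega)$. By the min-max principle it is Lipschitz on $[1,2]^n$, with constant at most $\frac18$ for small $\e$.

\begin{lemma}\label{step}
Suppose that $\omega$ satisfies
\begin{equation}\label{Melnikov}
\|\omega\cdot k+\lambda^p_a(\omega)-\lambda^p_b(\omega)\|_{2\Z}\ge\eta_p
\end{equation}
for $0<|k|\le K_p$ and all labels $a,b$. Then $H^p+E^p\conj{e^{\Xi^p}}H^{p+1}+E^{p+1}$ for every $L$.
\end{lemma}
\begin{proof}
In an eigenbasis of $H^p$, formula \eqref{Xi} multiplies the $(a,b)$ entry of $\widehat E^p_k$ by $-\eta_p^{-1}\varphi(\lambda/\eta_p)$, where $\lambda=\omega\cdot k+\lambda^p_a-\lambda^p_b$. By \eqref{Melnikov} this factor is $-1/\lambda$. Hence the Fourier coefficients of $\Xi^p$ preserve $\cH^2$, and
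\[
[H^p,\Xi^p]+\mathsf D\Xi^p=-E^\flat .
\]
By duality and interpolation they are bounded on $\cH^s$ for $|s|\le2$. Writing $\Xi=\Xi^p$, we get
\begin{align*}
e^{-\Xi}\big(H^pe^{\Xi}+\mathsf De^{\Xi}\big)&=H^p-E^\flat-\int_0^1(1-s)e^{-s\Xi}[E^\flat,\Xi]e^{s\Xi}\,ds,\\
e^{-\Xi}E^pe^{\Xi}&=E^p+\int_0^1e^{-s\Xi}[E^p,\Xi]e^{s\Xi}\,ds .
\end{align*}
The sum of these two lines is $H^{p+1}+E^{p+1}$.
\end{proof}

\subsection{Small divisors}
Condition \eqref{Melnikov} involves infinitely many labels. We reduce it to finitely many conditions. Fix $p$ and introduce the scales
\[
R_s=K_p^{\,q^s},\qquad0\le s\le2d+1,
\]
so that $R_{s+1}=R_s^q$ and $\eta_p=R_{2d+1}^{-\sigma}$. Let $\mathcal O_p$ be the relatively open set of $\omega\in[1,2]^n$ such that
\begin{equation}\label{excluded}
\|\omega\cdot k+\lambda^p_a(\omega)-\lambda^p_b(\omega)\|_{2\Z}<R_{s+1}^{-\sigma/2}
\end{equation}
for some $0\le s\le2d$, some $0<|k|\le K_p$ and some labels with $c(a),c(b)\le R_s$.

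\begin{lemma}\label{measure}
$\Meas(\mathcal O_p)\le C/K_p$.
\end{lemma}
\begin{proof}
Fix $s,k,a,b$ and an index $i$ with $k_i\ne0$. As a function of $\omega_i$,\[
\omega\cdot k+\lambda_a^p(\omega)-\lambda_b^p(\omega)
\]
is monotone, with slope between $\frac34|k_i|$ and $\frac54|k_i|$ in modulus. So \eqref{excluded} holds on a set of measure $O(R_{s+1}^{-\sigma/2})$. By \eqref{count} there are $O(R_s^{d+1})$ labels of complexity at most $R_s$. The total measure for one $s$ is therefore at most
\[
CK_p^nR_s^{2d+2}R_{s+1}^{-\sigma/2}=CK_p^nR_s^{-n-1}\le C/K_p.\qedhere
\]
\end{proof}

\begin{lemma}\label{pigeon}
Let $\e$ be small and $\omega\notin\mathcal O_p$. Suppose that
\begin{equation}\label{Cp}
T_L+G[V_L]\conj{\Phi^p_L}H^p_L+E^p_L\qquad\text{for all }L\in\cL .
\end{equation}
Then \eqref{Melnikov} holds.
\end{lemma}
\begin{proof}
By Lemma \ref{iter}, Lemma \ref{structure} applies with $\e'=K_p^{-4\rho}\le\eta_p$. Starting from $a$ and applying it repeatedly, we get labels $a=a_0,a_1,\dots,a_r$ whose subspaces decrease strictly to $\{0\}$. Thus $r\le d$, $c(a_r)=1$, and
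\[
\|\lambda^p_{a_i}-\lambda^p_{a_{i+1}}\|_{2\Z}\le C_2\big(c(a_i)^{-\sigma}+\eta_p\big),\qquad0\le i<r.
\]
Do the same for $b$.

The two chains contain at most $2d$ labels of complexity greater than $1$. So one of the $2d+1$ intervals $(R_s,R_{s+1}]$ contains none of their complexities. Fix such an $s$, and let $a',b'$ be the first labels of the two chains with complexity at most $R_s$. All earlier labels have complexity greater than $R_{s+1}$. Since $\eta_p\le R_{s+1}^{-\sigma}$, it follows that
\[
\|\lambda^p_a-\lambda^p_{a'}\|_{2\Z}+\|\lambda^p_b-\lambda^p_{b'}\|_{2\Z}\le4dC_2R_{s+1}^{-\sigma}.
\]
Inequality \eqref{excluded} fails for $a',b'$. Hence, for $K_0$ large and $0<|k|\le K_p$,
\[
\|\omega\cdot k+\lambda^p_a-\lambda^p_b\|_{2\Z}\ge R_{s+1}^{-\sigma/2}-4dC_2R_{s+1}^{-\sigma}\ge R_{s+1}^{-\sigma}\ge\eta_p .\qedhere
\]
\end{proof}

\subsection{End of the proof of Theorem \ref{KAM}}
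Let $D_\e=[1,2]^n\setminus\bigcup_p\mathcal O_p$. This set is closed. By Lemma \ref{measure} its complement has measure at most $C/K_0\le C\e^\varsigma$, with $\varsigma=1/(4\rho)$.

Fix $\omega\in D_\e$. Relation \eqref{Cp} is trivial for $p=0$. By Lemmas \ref{pigeon} and \ref{step} it passes from $p$ to $p+1$, so it holds for every $p$.

Now take $L=\R^d$. By Lemma \ref{iter}, $\Phi^p\to\Phi$ in $C^1$, $E^p\to0$, and $H^p-H^0$ converges in norm to an operator $\e Q'$ with $\|Q'\|\le2C_3$. Relation \eqref{Cp} can be written as
\[
[T,\Phi^p]=\Phi^p(H^p-T+E^p)-G[V_L]\Phi^p-\mathsf D\Phi^p ,
\]
and the right side converges in $\fL(L^2)$, uniformly in $\theta$. So $[T,\Phi]$ and $[T,\Phi^{-1}]$ are bounded and continuous in $\theta$. Hence $\Phi$ and $\Phi^{-1}$ are continuous with values in $\fL(\cH^1)$, and
\[
T+G[V_L]\conj{\Phi}H^0+\e Q'.
\]

Put $U_0=e^{F(S)}$, so that $U_0H^0U_0^{-1}=T+S$, and define
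\[
\Psi=U[V_L]\,\Phi\,U_0^{-1},\qquad Q=U_0Q'U_0^{-1}.
\]
By \eqref{UG}, $T+S+\e P\conj{\Psi}T+S+\e Q$. Since $\|U[V_L]-U_0\|_{C^1}\le C\e$, we have $\|\Psi-I\|_{C^1}\le C\e^{1/2}$.

If the sum in A2 is finite for every $\beta$, then $U[V_L]$ and $E^0$ are smooth, and Lemma \ref{iter} shows that $\Phi$ is smooth. Finally, the fixed point in Lemma \ref{reg} and the formulas of the iteration for $L=\R^d$ involve only $T$, $S$ and $P(\theta)$. They therefore respect every unitary symmetry of these operators. \qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{algebra}]
Write $\{i\}=1+|i|$. We have $\{i-j\}^\delta\le\{i-l\}^\delta+\{l-j\}^\delta$. Hence $\{i-j\}^\delta\|(XF)_{ij}\|$ is at most
\[
|X|_\cN|F|_+\sum_l\Big(\{l-j\}^{-1-\delta/2}+\{i-l\}^{-\delta}\{l-j\}^{-1+\delta/2}\Big).
\]
The last product is at most $\{i-l\}^{-1-\delta/2}+\{l-j\}^{-1-\delta/2}$, so the sum is bounded. The product $FX$ is symmetric to this one. For $FF'$ use $\{i-j\}^s\le2^s(\{i-l\}^s+\{l-j\}^s)$ with $s=1+\delta/2$.

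A block matrix is bounded on $L^2$ if the scalar matrix of the norms of its blocks is bounded on $\ell^2$. For $F\in\cN^+$, Schur's test gives boundedness on $L^2$. On $\cH^1$ we must bound the matrix
\[
\{i\}^{1/2}\{j\}^{-1/2}\{i-j\}^{-1-\delta/2}.
\]
Its part with $j\ge i/2$ is covered by Schur's test. Its part with $j<i/2$ is square summable, because $\sum_i\{i\}^{-1-\delta}\log(2+i)<\infty$. Duality gives $\cH^{-1}$.

For $X\in\cN$, the matrix $\{i\}^{-1/2}\{i-j\}^{-\delta}\{j\}^{-1/2}$ is square summable. As the blocks have finite dimension, $X:\cH^1\to\cH^{-1}$ is a norm limit of operators of finite rank.
\end{proof}

\begin{lemma}\label{diolemma}
Let the entries of $\nu(s)$ be polynomials in $s\in\R^m$ with real algebraic coefficients. Then $\nu(s)$ is Diophantine for every $s$ with algebraic coordinates, and for almost every $s$.
\end{lemma}
\begin{proof}
Let $K=\max_i|l_i|$. The square of the left side of \eqref{dio} is a Gram determinant. It is a polynomial $\mathsf G(s)$ whose degree is at most a fixed integer $e\ge1$. Its coefficients are combinations of finitely many fixed algebraic numbers, with integer multipliers of size $O(K^{2d})$. By Liouville's inequality, each nonzero coefficient has modulus at least $cK^{-C}$. The same argument applies to the value $\mathsf G(s)$ at a fixed algebraic point, which proves the first claim.

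If $\mathsf G\not\equiv0$, the sublevel set estimate for polynomials \cite{CW01} shows that $|\mathsf G(s)|<K^{-2\tau_0}$ on a subset of a fixed ball of measure $O(K^{(C-2\tau_0)/e})$. There are $O(K^{dd_1})$ tuples $(l_i)$ for each $K$. For $\tau_0$ large, the Borel--Cantelli lemma shows that almost every $s$ lies in only finitely many of these sets. Almost every $s$ also avoids the zeros of all the $\mathsf G\not\equiv0$, so \eqref{dio} holds with a small $\gamma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BamI} Bambusi, D.: Reducibility of 1-d Schr\"odinger equation with time quasiperiodic unbounded perturbations, I. Trans. Amer. Math. Soc. \textbf{370}, 1823--1865 (2018)

\bibitem{BamII} Bambusi, D.: Reducibility of 1-d Schr\"odinger equation with time quasiperiodic unbounded perturbations, II. Commun. Math. Phys. \textbf{353}, 353--378 (2017)

\bibitem{BGMR18} Bambusi, D., Gr\'ebert, B., Maspero, A., Robert, D.: Reducibility of the quantum harmonic oscillator in $d$-dimensions with polynomial time-dependent perturbation. Anal. PDE \textbf{11}, 775--799 (2018)

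\bibitem{BGMR21} Bambusi, D., Gr\'ebert, B., Maspero, A., Robert, D.: Growth of Sobolev norms for abstract linear Schr\"odinger equations. J. Eur. Math. Soc. \textbf{23}, 557--583 (2021)

\bibitem{BLM22} Bambusi, D., Langella, B., Montalto, R.: Growth of Sobolev norms for unbounded perturbations of the Schr\"odinger equation on flat tori. J. Differential Equations \textbf{318}, 344--358 (2022)

\bibitem{BDM83} Bhatia, R., Davis, C., McIntosh, A.: Perturbation of spectral subspaces and solution of linear operator equations. Linear Algebra Appl. \textbf{52/53}, 45--67 (1983)

\bibitem{CW01} Carbery, A., Wright, J.: Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$. Math. Res. Lett. \textbf{8}, 233--248 (2001)

\bibitem{Com87} Combescure, M.: The quantum stability problem for time-periodic perturbations of the harmonic oscillator. Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{47}, 63--83 (1987)

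\bibitem{CFKS} Cycon, H.L., Froese, R.G., Kirsch, W., Simon, B.: Schr\"odinger Operators with Application to Quantum Mechanics and Global Geometry. Springer, 1987

\bibitem{EK09} Eliasson, L.H., Kuksin, S.B.: On reducibility of Schr\"odinger equations with quasiperiodic in time potentials. Commun. Math. Phys. \textbf{286}, 125--135 (2009)

\bibitem{Fol} Folland, G.B.: Harmonic Analysis in Phase Space. Princeton University Press, 1989

\bibitem{GP19} Gr\'ebert, B., Paturel, E.: On reducibility of quantum harmonic oscillator on $\R^d$ with quasiperiodic in time potential. Ann. Fac. Sci. Toulouse Math. \textbf{28}, 977--1014 (2019)

\bibitem{GT11} Gr\'ebert, B., Thomann, L.: KAM for the quantum harmonic oscillator. Commun. Math. Phys. \textbf{307}, 383--427 (2011)

\bibitem{HW25} Haus, E., Wang, Z.: On the reducibility of the 1d quantum harmonic oscillator with a quasi-periodic bounded potential. arXiv:2509.01484

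\bibitem{KT05} Koch, H., Tataru, D.: $L^p$ eigenfunction bounds for the Hermite operator. Duke Math. J. \textbf{128}, 369--392 (2005)

\bibitem{LL21} Liang, Z., Luo, J.: Reducibility of 1-d quantum harmonic oscillator equation with unbounded oscillation perturbations. arXiv:2003.12951

\bibitem{LW19} Liang, Z., Wang, Z.: Reducibility of quantum harmonic oscillator on $\R^d$ with differential and quasi-periodic in time potential. J. Differential Equations \textbf{267}, 3355--3395 (2019)

\bibitem{LW22a} Liang, Z., Wang, Z.: Reducibility of 1-D quantum harmonic oscillator with decaying conditions on the derivative of perturbation potentials. arXiv:2111.11679

\bibitem{LW22b} Liang, Z., Wang, Z.: Reducibility of quantum harmonic oscillator on $\R^d$ perturbed by a quasi-periodic potential with logarithmic decay. arXiv:2111.11678

\bibitem{MR17} Maspero, A., Robert, D.: On time dependent Schr\"odinger equations: global well-posedness and growth of Sobolev norms. J. Funct. Anal. \textbf{273}, 721--781 (2017)

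\bibitem{PS12} Parnovski, L., Shterenberg, R.: Complete asymptotic expansion of the integrated density of states of multidimensional almost-periodic Schr\"odinger operators. Ann. of Math. \textbf{176}, 1039--1096 (2012)

\bibitem{Stein} Stein, E.M.: Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals. Princeton University Press, 1993

\bibitem{Wang08} Wang, W.-M.: Pure point spectrum of the Floquet Hamiltonian for the quantum harmonic oscillator under time quasi-periodic perturbations. Commun. Math. Phys. \textbf{277}, 459--496 (2008)

\bibitem{XLWL} Xu, J., Luo, J., Wang, Z., Liang, Z.: Reducibility of 1-D quantum harmonic oscillator with new unbounded oscillatory perturbations. arXiv:2311.18384

\end{thebibliography}
\end{document}
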